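\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\G}{\Gamma_2^+}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An iteration for the $\s_2$-Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elliptic proof that the $\s_2$-Yamabe problem is solvable in
dimension $n\ge5$, with no flow, no subcritical approximation and no gluing.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g_0)$ is a smooth, closed, connected Riemannian manifold
and $[g_0]$ is its conformal class. For a metric $g$ with Ricci tensor
$Ric_g$ and scalar curvature $R_g$, write
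\[
S_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big)
\]
for the Schouten tensor, and $\s_k(g)$ for the $k$th elementary symmetric
function of the eigenvalues of $g^{-1}S_g$. The Schouten tensor of
$e^{-2u}g_0$ is
\[
A[u]:=\n^2u+du\otimes du-\frac{|\n u|^2}2\,g_0+S_{g_0}.
\]
Derivatives, norms and eigenvalues refer to $g_0$ unless another metric is
indicated. Thus $\s_2(e^{-2u}g_0)$ equals a constant $c$ exactly when
\begin{equation}\label{main}
\s_2(A[u])=c\,e^{-4u}.
\end{equation}
Let $\Gamma_k^+$ be the cone of symmetric matrices on which
$\s_1,\dots,\s_k$ are positive. We write $g\in\Gamma_k^+$ if $g^{-1}S_g$
lies in this cone at every point, and we call $u$ \emph{admissible} if
$e^{-2u}g_0\in\G$. The following question goes back to Viaclovsky \cite{V}.

\medskip
\noindent{\it $\s_k$-Yamabe problem.} If $g_0\in\Gamma_k^+$, does $[g_0]$
contain a metric $g\in\Gamma_k^+$ with $\s_k(g)$ constant?
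\medskip

The answer is yes for $n=2k=4$ by Chang--Gursky--Yang \cite{CGY}, for
locally conformally flat manifolds by Guan--Wang \cite{GW2} and Li--Li
\cite{LL}, and for $k>n/2$ by Gursky--Viaclovsky \cite{GV}. For $k=2$,
Ge--Wang \cite{GeW} settled the case where $n>8$ and the Weyl tensor
$W_{g_0}$ does not vanish identically, and Sheng--Trudinger--Wang \cite{STW}
independently settled all $n>4$. Both proofs build a fully nonlinear
parabolic flow, use it to solve a family of subcritical equations, and then
let the exponent tend to the critical one. The recent work of Ge--Wang--Wei
\cite{GWW}, which minimizes over the larger class of metrics of positive
scalar curvature, also uses a subcritical flow.

The purpose of this paper is to give a simpler proof of the following
theorem.

\begin{thm}\label{thm1}
Let $n\ge5$ and $g_0\in\G$. Then $[g_0]$ contains a smooth metric $g\in\G$
for which $\s_2(g)$ is a positive constant. In particular, this holds when
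$n>8$ and $W_{g_0}\not\equiv0$.
\end{thm}

From now on $n\ge5$ and $g_0\in\G$. Put
\[
Y_2(M,[g_0])=\inf\Big\{\int_M\s_2(g)\,dvol(g)\ :\ g\in[g_0]\cap\G,\
vol(g)=1\Big\},
\]
and let $\Lambda_n=\frac{n(n-1)}8\,\omega_n^{4/n}$, where $\omega_n$ is the
volume of the unit sphere $\Sn$. This is the $\s_2$-curvature of the round
sphere of volume one. As in \cite{GeW,STW}, the theorem splits into two
statements.

\begin{pro}\label{pro1}
If $Y_2(M,[g_0])<\Lambda_n$, then $Y_2(M,[g_0])$ is positive and is attained
by a smooth metric $g\in\G$ with $\s_2(g)$ constant.
\end{pro}

The new point is the proof of this proposition. We work directly at the
critical exponent and iterate the eigenvalue problem
\begin{equation}\label{iter}
\s_2(A[u_{j+1}])=c_j\,e^{-4u_j},\qquad \int_Me^{-nu_{j+1}}\,dvol(g_0)=1,
\end{equation}
whose unknowns are $u_{j+1}$ and $c_j$. The eigenvalues $c_j$ decrease, and
their decrements control $u_{j+1}-u_j$. A single global application of the
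maximum principle gives the estimate needed both to solve \eqref{iter} and to
let $j\to\infty$.

The analogous iteration for $k=1$ changes the metric by the first
eigenfunction of its conformal Laplacian; for the relation between that
eigenvalue and the Yamabe constant see \cite{AH}. Iterations in a similar
spirit are Rubinstein's Ricci iteration \cite{R} and the inverse iteration of
Abedin--Kitagawa \cite{AK} for the Monge--Amp\`ere eigenvalue. The eigenvalue
problem for $\s_2(A[u])$ is not new; see \cite[Section 4]{GeW} and \cite{DN}.

Let $Y(M,[g_0])$ be the usual Yamabe constant, the infimum of
$\int_MR_g\,dvol(g)$ over all $g\in[g_0]$ of volume one.

\begin{pro}\label{pro2}
$\displaystyle\sqrt{8n(n-1)\,Y_2(M,[g_0])}\le Y(M,[g_0])$.
\end{pro}

The idea of reducing the strict inequality $Y_2<\Lambda_n$ to the case $k=1$,
through an auxiliary equation, is due to Sheng--Trudinger--Wang \cite{STW},
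who start from a solution of the Yamabe problem. Here the auxiliary equation
is just one step of \eqref{iter}, and we may start from an arbitrary test
function. This step replaces the gluing construction of \cite{GeW}.

The monotonicity of $c_j$ comes from a weighted Poincar\'e inequality.

\begin{pro}\label{pro3}
For any two smooth admissible functions $u$ and $v$,
\[
\int_Me^{(4-n)u}\s_2(A[u])\,dvol(g_0)\ \ge\
\int_Me^{(4-n)u}\s_2(A[v])\,dvol(g_0).
\]
\end{pro}

When $\s_2(A[v])$ is constant, this is the Poincar\'e inequality that Ge and
Wang deduced from the convergence of their flow. We prove it by one
integration by parts. Their Sobolev inequality, which says that
$Y_2(M,[g_0])>0$, follows from Proposition \ref{pro1}.

Apart from linear elliptic theory, the case $n>8$, $W_{g_0}\not\equiv0$
relies on three quoted results: the Evans--Krylov estimate, the Liouville
theorem on $\R^n$, and conformal normal coordinates. All three are also used
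in \cite{GeW}. For the other cases of Theorem \ref{thm1} we quote in addition
the Aubin--Schoen inequality for $Y(M,[g_0])$.

Section 2 sets up the iteration. Section 3 contains the a priori estimate and
shows that the iteration is defined. Propositions \ref{pro3} and \ref{pro1}
are proved in Sections 4 and 5. Section 6 proves Proposition \ref{pro2} and
Theorem \ref{thm1}.

\section{The iteration and ideas of proof}

Integrals with no indicated measure are taken over $M$ against $dvol(g_0)$. A
function $u$ is \emph{normalized} if $\int e^{-nu}=1$, that is, if
$e^{-2u}g_0$ has volume one. Set
\[
E(u)=\int e^{(4-n)u}\s_2(A[u]),\qquad
K(u)=\max_M\big(|\n u|^2+|\n^2u|\big).
\]
So $E(u)$ is the total $\s_2$-curvature of $e^{-2u}g_0$, and $Y_2(M,[g_0])$
is the infimum of $E$ over normalized admissible functions.

\begin{lem}\label{solve}
For every smooth $f>0$ there are a constant $c>0$ and a smooth, normalized,
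admissible function $w$ such that $\s_2(A[w])=cf$.
\end{lem}

This is proved in Section 3. Call $(v,w,c)$ a \emph{step} if $v$ and $w$ are
smooth and normalized, $w$ is admissible, and
\begin{equation}\label{step}
\s_2(A[w])=c\,e^{-4v}.
\end{equation}
By Lemma \ref{solve}, every smooth normalized $v$, admissible or not, begins
a step. To measure how far $w$ is from $v$, put
\[
D(v,w)=\int\Phi(w-v)\,e^{-nv},\qquad
\Phi(s)=\frac4n+\frac{n-4}n\,e^{-ns}-e^{(4-n)s}.
\]
Since $\Phi(0)=0$ and $\Phi'(s)=(n-4)e^{-ns}(e^{4s}-1)$, the function $\Phi$
is nonnegative, and it is bounded away from zero outside every neighborhood
of $0$.

\begin{lem}\label{mono}
Every step $(v,w,c)$ satisfies $E(w)=c-c\,D(v,w)\le c$. If $v$ is admissible,
then also $c\le E(v)$.
\end{lem}

\begin{proof}
As $v$ and $w$ are normalized,
$D(v,w)=1-\int e^{(4-n)w-4v}=1-E(w)/c$. If $v$ is admissible, Proposition
\ref{pro3} gives $E(v)\ge\int e^{(4-n)v}\s_2(A[w])=c\int e^{-nv}=c$.
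\end{proof}

Along \eqref{iter}, therefore, $E(u_j)$ decreases and
$c_jD(u_j,u_{j+1})\to0$. We will see in Section 5 that this forces two
consecutive iterates to have the same limit, even after a blow-up, so that
the limit solves \eqref{main}. Blow-up is then excluded, as in
\cite{GeW,STW}, by the second of the two standard results below.

\begin{thmA}[Evans--Krylov; {\cite[Section 17.4]{GT}}]
Let $\hat g$ be a smooth metric on a ball $B\subset\R^n$, and let $w$ be a
smooth solution of $\s_2(A[w])=f>0$ with $A[w]\in\G$, where $\hat g$ is the
background metric. Bounds for $\|w\|_{C^2(B)}$, $\|f\|_{C^2(B)}$,
$\sup_B1/f$ and the $C^4(B)$ norms of $\hat g$ and $\hat g^{-1}$ give a bound
for $w$ in $C^{2,\alpha}$ on each smaller ball, for some $\alpha\in(0,1)$.
\end{thmA}

Indeed, these bounds keep $A[w]$ in a compact subset of $\G$, where
$\s_2^{1/2}$ is concave and uniformly elliptic. By Schauder theory,
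admissible $C^{2,\alpha}$ solutions of the equations in this paper are
smooth.

\begin{thmB}[Li--Li \cite{LL,LL2}; see also \cite{CGY3}]
Let $v\in C^2(\R^n)$. If $e^{-2v}|dy|^2$ belongs to $\G$ and has constant
$\s_2$-curvature $c$, then $e^{v}=a+b|y-y_0|^2$ for some $a,b>0$ and
$y_0\in\R^n$. In particular the metric is that of a punctured round sphere,
and $c\,\big(\int_{\R^n}e^{-nv}dy\big)^{4/n}=\Lambda_n$.
\end{thmB}

\section{A priori estimates}

We begin with some algebra. Since $2\s_2(A)=(\tr A)^2-|A|^2$,
\[
\G=\{A:\ \tr A>|A|\}.
\]
On this convex cone the derivative $(\tr A)I-A$ of $\s_2$ is positive
definite. The function $F=\s_2^{1/2}$ is concave there, and with
$F^{ij}=\partial F/\partial A_{ij}$ we have
\begin{equation}\label{newton}
F(A)\le\sqrt{\frac{n-1}{2n}}\,\tr A,\qquad
\mathcal T:=\sum_iF^{ii}=\frac{(n-1)\tr A}{2F(A)}\ge1.
\end{equation}
The gradient term $Q(du):=du\otimes du-\frac12|\n u|^2g_0$ of $A[u]$
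satisfies
\begin{equation}\label{Q}
-\tr Q(du)=\frac{n-2}2|\n u|^2\ \ge\ \frac{\sqrt n}2|\n u|^2=|Q(du)|.
\end{equation}
At a maximum point of $u$ we have $A[u]\le S_{g_0}$, and at a minimum point
$A[u]\ge S_{g_0}$. Hence, for admissible $u$,
\begin{equation}\label{maxmin}
\begin{aligned}
\s_2(A[u])&\le\s_2(g_0)\quad\text{at a maximum point of }u,\\
\s_2(A[u])&\ge\s_2(g_0)\quad\text{at a minimum point of }u.
\end{aligned}
\end{equation}

The test function in the next proof is that of Guan--Wang \cite{GW1}, and
S.~Chen \cite{C} observed that it can be used without a prior gradient
estimate. We need no cut-off, but we must keep track of the right-hand side.

\begin{lem}\label{est}
Let $u$ be smooth and admissible, and let $F(A[u])=e^\psi$. Then
\[
K(u)^2\le C+C\,\big(\max_Me^\psi\big)\big(K(u)+K(\psi)\big),
\]
where $C$ depends only on $(M,g_0)$.
\end{lem}

\begin{proof}
Write $A=A[u]$ and $h=e^\psi$. From $\tr A>0$ we get
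\begin{equation}\label{grad}
|\n u|^2\le C(1+|\n^2u|).
\end{equation}
From $|A|<\tr A$ and \eqref{Q} we get
\[
|\n^2u|\le|A|+|Q(du)|+C\le\tr A-\tr Q(du)+C\le\Delta u+C.
\]
Let $x_0$ be a maximum point of $G=\Delta u+|\n u|^2$. The last two
inequalities show that
\begin{equation}\label{KG}
K(u)\le G(x_0)+C\le C\big(1+|\n^2u|(x_0)\big).
\end{equation}

We use an orthonormal frame and sum over repeated indices. The linearization
of $u\mapsto F(A[u])$ is
\[
L\eta=F^{ij}\big(\eta_{ij}+2u_i\eta_j-u_l\eta_l\,\delta_{ij}\big).
\]
Differentiating the equation once, and then again using concavity, gives
\begin{align*}
h_k&=F^{ij}\big(u_{ijk}+2u_iu_{jk}-u_lu_{lk}\delta_{ij}
 +(S_{g_0})_{ij,k}\big),\\
\Delta h&\le F^{ij}\big(u_{ijkk}+2u_iu_{jkk}-u_lu_{lkk}\delta_{ij}
 +2u_{ik}u_{jk}-|\n^2u|^2\delta_{ij}+(S_{g_0})_{ij,kk}\big).
\end{align*}
Put $P=1+|\n u|^2+|\n^2u|$. By the Ricci identities,
$u_{ijk}-u_{kij}$ and $u_{jkk}-(\Delta u)_j$ are $O(|\n u|)$, while
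$u_{ijkk}-(\Delta u)_{ij}=O(P)$. Since $|F^{ij}|\le\mathcal T$, we obtain
\begin{align*}
L|\n u|^2&\ge2u_kh_k+2F^{ij}u_{ik}u_{jk}-C\mathcal TP,\\
L\Delta u&\ge\Delta h-2F^{ij}u_{ik}u_{jk}+\mathcal T|\n^2u|^2-C\mathcal TP.
\end{align*}
The terms $F^{ij}u_{ik}u_{jk}$ cancel in the sum. At $x_0$ we have $LG\le0$,
so by \eqref{grad}
\[
\mathcal T\Big(\frac12|\n^2u|^2-C\Big)\le|\Delta h|+2|\n u||\n h|
\le Ch\big(K(u)+K(\psi)\big).
\]
The lemma follows from $\mathcal T\ge1$ and \eqref{KG}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{solve}]
Adding a constant to $w$ does not change $A[w]$, so we may replace the
normalization by $\int w=0$. Let $h_t=(1-t)F(S_{g_0})+tf^{1/2}$, and let $I$
be the set of $t\in[0,1]$ for which
\[
F(A[w])=\mu h_t,\qquad\int w=0,
\]
has a solution $(w,\mu)$ with $w$ smooth and admissible and $\mu>0$. The pair
$(0,1)$ shows that $0\in I$.

The linearization at a solution is $(\eta,\beta)\mapsto L\eta-\beta h_t$,
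from $\{\eta\in C^{2,\alpha}:\int\eta=0\}\times\R$ to $C^\alpha$. It is
Fredholm of index zero. If $L\eta=\beta h_t$, then $\beta=0$, as one sees at
a maximum and at a minimum of $\eta$, and then $\eta=0$ by the strong maximum
principle. So the linearization is invertible and $I$ is open.

By \eqref{maxmin}, $\mu$ lies between two positive constants independent of
$t$. Lemma \ref{est} then bounds $K(w)$, hence $\|w\|_{C^2}$, and Theorem A
bounds $w$ in a space $C^{2,\alpha}$. A $C^2$ limit of such solutions has
$\tr A\ge|A|$ and $\s_2(A)>0$, so it is admissible. Thus $I$ is closed, and
$1\in I$. Take $c=\mu^2$.
\end{proof}

\section{A Poincar\'e inequality}

\begin{proof}[Proof of Proposition \ref{pro3}]
Let $\phi=u-v$, $u_t=v+t\phi$ and $\bar g_t=e^{-2u_t}g_0$ for $t\in[0,1]$.
Because $Q$ is quadratic,
\[
A[u_t]=(1-t)A[v]+tA[u]-t(1-t)Q(d\phi).
\]
By \eqref{Q} and the triangle inequality, $\tr A[u_t]>|A[u_t]|$. So $u_t$ is
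admissible, and the Newton tensor $T_t=\s_1(\bar g_t)\bar g_t-S_{\bar g_t}$
is positive definite. By the contracted Bianchi identity, $T_t$ is divergence
free with respect to $\bar g_t$; this is the source of the variational
structure found in \cite{V}. Moreover,
\[
\frac d{dt}A[u_t]=\n^2\phi+du_t\otimes d\phi+d\phi\otimes du_t
-\langle\n u_t,\n\phi\rangle g_0=\n^2_{\bar g_t}\phi,
\]
and therefore
$\frac d{dt}\s_2(A[u_t])=e^{-4u_t}\langle T_t,\n^2_{\bar g_t}\phi
\rangle_{\bar g_t}$. Set $a=(n-4)(1-t)\ge0$. Then
$e^{(4-n)u-4u_t}dvol(g_0)=e^{-a\phi}dvol(\bar g_t)$, and
\begin{align*}
\frac d{dt}\int e^{(4-n)u}\s_2(A[u_t])
&=\int_Me^{-a\phi}\langle T_t,\n^2_{\bar g_t}\phi\rangle_{\bar g_t}
 \,dvol(\bar g_t)\\
&=a\int_Me^{-a\phi}\,T_t(\n_{\bar g_t}\phi,\n_{\bar g_t}\phi)
 \,dvol(\bar g_t)\ \ge\ 0.
\end{align*}
Integrate from $t=0$ to $t=1$.
\end{proof}

\section{Convergence of the iteration}

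\begin{lem}\label{compact}
Let $(v_j,w_j,c_j)$ be steps such that
\[
c_j\to c<\Lambda_n,\qquad c_jD(v_j,w_j)\to0,\qquad K(v_j)\le K(w_j)+1.
\]
Then $c>0$, and a subsequence of $w_j$ converges in $C^2(M)$ to a smooth,
normalized, admissible solution of \eqref{main}.
\end{lem}

\begin{proof}
Write $K_j=K(w_j)$. After passing to a subsequence, one of two cases occurs.

\smallskip
\noindent{\it Case 1: $K_j$ is bounded.} Being normalized, $v_j$ and $w_j$
are then bounded in $C^2(M)$. Evaluating \eqref{step} at a minimum point of
$w_j$ and using \eqref{maxmin}, we find $c>0$. Hence $D(v_j,w_j)\to0$, and so
$w_j-v_j\to0$ in measure. The gradients are bounded, so this convergence is
uniform. By Theorem A, a subsequence of $w_j$ converges in $C^2$ to a
normalized $w\in C^{2,\alpha}$. As $v_j\to w$ uniformly,
$\s_2(A[w])=ce^{-4w}>0$. Thus $w$ is admissible and smooth.

\smallskip
\noindent{\it Case 2: $K_j\to\infty$.} We show that this is impossible. Let
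$x_j$ be a minimum point of $v_j$, and put $\delta_j=e^{v_j(x_j)}$. Apply
Lemma \ref{est} to $w_j$, with $e^\psi=\sqrt{c_j}\,e^{-2v_j}$. Here
$K(\psi)\le4K(v_j)\le4(K_j+1)$, so
\[
K_j^2\le C+C\sqrt{c_j}\,\delta_j^{-2}(K_j+1).
\]
For large $j$ this gives
\begin{equation}\label{scale}
\delta_j^2(K_j+1)\le C\sqrt{c_j}.
\end{equation}
In particular $\delta_j\to0$. Identify $T_{x_j}M$ isometrically with $\R^n$,
let $\Psi_j(y)=\exp_{x_j}(\delta_jy)$, and rescale both functions:
\[
\hat g_j=\delta_j^{-2}\Psi_j^*g_0,\qquad
\hat v_j=v_j\circ\Psi_j-\log\delta_j,\qquad
\hat w_j=w_j\circ\Psi_j-\log\delta_j.
\]
On each fixed ball $B\subset\R^n$, the maps $\Psi_j$ are injective for large
$j$, and $\hat g_j\to|dy|^2$ smoothly. The metrics $e^{-2\hat v_j}\hat g_j$
and $e^{-2\hat w_j}\hat g_j$ are the pull-backs of $e^{-2v_j}g_0$ and
$e^{-2w_j}g_0$. Hence, with $\hat g_j$ as background metric, $\hat w_j$ is
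admissible, $\s_2(A[\hat w_j])=c_je^{-4\hat v_j}$, and
\begin{equation}\label{local}
\int_Be^{-n\hat v_j}dvol(\hat g_j)\le1,\qquad
\int_B\Phi(\hat w_j-\hat v_j)\,e^{-n\hat v_j}dvol(\hat g_j)\le D(v_j,w_j).
\end{equation}
Furthermore $\hat v_j(0)=0$, and by \eqref{scale}, still with respect to
$\hat g_j$,
\[
|\n\hat v_j|^2+|\n^2\hat v_j|+|\n\hat w_j|^2+|\n^2\hat w_j|\le C\sqrt{c_j}.
\]

If $c=0$, then $\hat v_j\to0$ locally uniformly, which violates the first
inequality in \eqref{local} when $B$ is large. So $c>0$, and
$D(v_j,w_j)\to0$. On each ball, $\hat v_j$ is bounded in $C^2$, and the
second inequality in \eqref{local} shows as in Case 1 that
$\hat w_j-\hat v_j\to0$ uniformly. Thus $\hat w_j$ is locally bounded in
$C^2$. By Theorem A, a subsequence converges in $C^2_{loc}(\R^n)$ to a
function $v$, which is also the locally uniform limit of $\hat v_j$. The
metric $e^{-2v}|dy|^2$ lies in $\G$, has $\s_2$-curvature $c$, and has volume
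at most one. Theorem B gives $c\ge\Lambda_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
Take a smooth normalized admissible $u_1$ with $E(u_1)<\Lambda_n$, and choose
steps $(u_j,u_{j+1},c_j)$ for $j\ge1$. By Lemma \ref{mono},
\[
0<E(u_{j+1})=c_j-c_jD(u_j,u_{j+1})\le c_j\le E(u_j).
\]
So $c_j$ and $E(u_j)$ decrease to a common limit $c\le E(u_1)$, and
$c_jD(u_j,u_{j+1})\to0$. Since $K(u_j)\ge0$ for all $j$, the inequality
$K(u_j)\le K(u_{j+1})+1$ holds for infinitely many $j$. Lemma \ref{compact},
applied along these indices, yields a smooth normalized admissible solution
$w$ of \eqref{main} with $0<c=E(w)\le E(u_1)$. This already solves the
$\s_2$-Yamabe problem.

To get a minimizer, let $u_1$ run through a minimizing sequence. We obtain
normalized admissible solutions $w_i$ with $E(w_i)\to Y_2(M,[g_0])$. Each
$(w_i,w_i,E(w_i))$ is a step with $D=0$, so Lemma \ref{compact} applies once
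more and completes the proof.
\end{proof}

\section{Existence}

\begin{proof}[Proof of Proposition \ref{pro2}]
Let $g=e^{-2v}g_0$ be any smooth conformal metric of volume one, and choose a
step $(v,w,c)$. Equation \eqref{step} says that $\s_2(g^{-1}A[w])=c$. Since
$A[w]$ is the Schouten tensor of $e^{-2\phi}g$, where $\phi=w-v$, the first
inequality in \eqref{newton} gives
\[
\sqrt{\frac{2n\,c}{n-1}}\le\tr_gA[w]
=\Delta_g\phi-\frac{n-2}2|\n_g\phi|_g^2+\frac{R_g}{2(n-1)}.
\]
Integrating against $dvol(g)$, we get
$\sqrt{8n(n-1)c}\le\int_MR_g\,dvol(g)$. By Lemma \ref{mono},
$Y_2(M,[g_0])\le E(w)\le c$. Now take the infimum over $g$.
\end{proof}

Recall that $Y(\Sn)=n(n-1)\omega_n^{2/n}=\sqrt{8n(n-1)\Lambda_n}$. The next
lemma is due to Aubin \cite{Au}. For completeness we include the computation,
following \cite{LP}. Note that the test metric is not required to be in $\G$.

\begin{lem}\label{aubin}
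If $n>8$ and $W_{g_0}\not\equiv0$, then $Y(M,[g_0])<Y(\Sn)$.
\end{lem}

\begin{proof}
Choose $p$ with $W_{g_0}(p)\ne0$. By \cite[Theorem 5.1]{LP} there is
$g\in[g_0]$ such that, in $g$-normal coordinates $x$ at $p$,
\[
\det g=1+O(|x|^5),\qquad R_g=O(|x|^2),\qquad
\Delta_gR_g(p)=-\tfrac16|W_g(p)|^2<0.
\]
Let $U(y)=(1+|y|^2)^{(2-n)/2}$, whose Euclidean Yamabe quotient is $Y(\Sn)$.
Put $\varphi(x)=\eta(|x|)\,\epsilon^{(2-n)/2}U(x/\epsilon)$, where $\eta$ is
a fixed cut-off function equal to $1$ near $0$. As $\varphi$ is radial,
$|\n_g\varphi|_g$ is the length of its Euclidean gradient. The cut-off causes
errors of order $\epsilon^{n-2}$, and the functions $|y|^5|\n U|^2$,
$|y|^5U^{2n/(n-2)}$ and $|y|^3U^2$ are integrable on $\R^n$. Hence
$\int_M|\n_g\varphi|_g^2\,dvol(g)$ and $\int_M\varphi^{2n/(n-2)}dvol(g)$
differ by $O(\epsilon^5)$ from the corresponding integrals of $U$, and
\[
\int_MR_g\varphi^2\,dvol(g)
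=\frac{\Delta_gR_g(p)}{2n}\,\epsilon^4\int_{\R^n}|y|^2U^2dy+O(\epsilon^5).
\]
It follows that, for some $b>0$,
\[
\frac{\int_M\big(\frac{4(n-1)}{n-2}|\n_g\varphi|_g^2+R_g\varphi^2\big)dvol(g)}
{\big(\int_M\varphi^{2n/(n-2)}dvol(g)\big)^{(n-2)/n}}
=Y(\Sn)-b\,\epsilon^4+O(\epsilon^5).
\]
Fix $\epsilon$ so that this is less than $Y(\Sn)$. The inequality persists
when a small positive constant is added to $\varphi$. The left side is then
the total scalar curvature of $\varphi^{4/(n-2)}g$, rescaled to volume one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $n>8$ and $W_{g_0}\not\equiv0$, then Lemma \ref{aubin} and Proposition
\ref{pro2} give $Y_2(M,[g_0])<\Lambda_n$, and Proposition \ref{pro1} provides
the metric.

In general, if $(M,g_0)$ is conformally equivalent to $\Sn$, a round metric
is a solution. If it is not, then $Y(M,[g_0])<Y(\Sn)$ by the theorem of Aubin
and Schoen \cite{Au,S,LP}, and we conclude in the same way.
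\end{proof}

\end{document}
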